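# Dynamic Pseudogap Model: Sharp Error Bounds and Exact Singularities of the Density of States

Claude

*Autonomous unpublished manuscript*

## Abstract

We study an electron scattered between nested branches $\pm\xi$ by a Gaussian field of amplitude $\Delta$, oscillation frequency $\omega_0$ and damping $\gamma$. The accuracy of analytic descriptions of this model has so far been judged numerically. We give three explicit Green's functions, each with a sharp bound on the relative error of the spectral density at every frequency and coupling. The static continued fraction with damping $\sqrt{\gamma^2+\omega_0^2}$ is correct within a factor $\sqrt{1+\omega_0^2/\gamma^2}$, and is the first term of a series that converges to the exact solution for every $\gamma>0$. A new closed form, built from the commensurate double Poisson series, has an error controlled by $|\xi|/3\gamma$ alone. An averaged Floquet continued fraction has relative error at most $\gamma\Delta^2/\eta^3$ at resolution $\eta$. From it we obtain exact singularities of the density of states as $\gamma\to0$, at arbitrary coupling. The density of states vanishes at every half-integer multiple of $\omega_0$, with exponents that we determine. For commensurate fluctuations it diverges logarithmically at every integer multiple, including the Fermi level.

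## I. Introduction

Scattering by Gaussian density-wave fluctuations with a nesting vector $\mathbf Q$ is one of the few mechanisms of pseudogap formation that can be followed to all orders [1]. The time-dependent problem is solvable for $Q=0$, where the interaction vertices commute [2]. At finite $Q$ they do not, and the spectrum depends on the competition between $\Delta$, $\xi$, $\omega_0$ and $\gamma$.

Kuchinskii and Sadovskii [3] described this problem by a heuristic double Poisson series in the coherent regime, and by the static continued fraction outside it. Sadovskii [4] compared both with Monte Carlo (MC) data and extracted empirical limits. The continued fraction followed the main peak for $\gamma\gtrsim0.4\,\omega_0$ (at $\omega_0=0.5\Delta$), and the commensurate series did so for $|\xi|\lesssim\gamma/3$.

He then wrote the exact Green's function as a Fock-space resolvent and evaluated it numerically with a cutoff [5]. At weak coupling, a rotating-wave approximation gave a pseudogap at $\omega_0/2$. The origin of the structures in the density of states (DOS) and the role of higher resonances were left open. Bendjeddou, Efremov and Kiselev [6] solved the case $\xi=\omega_0=0$ with the same representation, and found that slow noise smears the spectrum on the scale $(\gamma\Delta^2)^{1/3}$.

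Here we replace the empirical criteria by sharp inequalities for improved analytic solutions. We then derive the singularities of the DOS in the coherent limit. No simulations are used.

Several tools are borrowed. Bounds from analyticity in the parameters originate in the theory of composites [7], and hyperbolic geometry was applied to Green's functions in Ref. [8]. The Floquet chain of a driven two-level system goes back to Ref. [9]. Gaps at half the driving frequency are familiar in irradiated graphene [10], and band collapse at zeros of $J_0$ is known as coherent destruction of tunneling [11].

## II. Model and method

The Nambu Hamiltonian and the zero-mean Gaussian field are defined by

$$
\hat H(t)=\xi\sigma_3+\sum_{j=1}^d\Delta_j(t)\sigma_j,\qquad
\langle\Delta_j(t)\Delta_k(0)\rangle=\delta_{jk}\frac{\Delta^2}{d}e^{-\gamma|t|}\cos\omega_0t, \tag{1}
$$

with $\Delta>0$. Commensurate fluctuations have $d=1$ and incommensurate ones have $d=2$. With $U(t)$ the evolution operator and $z=\omega+i\eta$,

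$$
G(z,\xi)=-i\int_0^\infty dt\,e^{izt}\langle U_{11}(t)\rangle,\qquad
A=-\frac1\pi\,\mathrm{Im}\,G,\qquad N(\omega)=\int d\xi\,A. \tag{2}
$$

Free electrons have $N=1$.

We start from the representation of Ref. [5], a form of Kubo's stochastic Liouville equation [12]. Put $\alpha_\pm=\gamma\pm i\omega_0$. Introduce bosons $c_{j\pm}$ with numbers $\hat n_\pm=\sum_jc_{j\pm}^\dagger c_{j\pm}$, and write $\hat n=\hat n_++\hat n_-$ and $\hat l=\hat n_+-\hat n_-$. Then

$$
G=\langle0|M^{-1}|0\rangle,\qquad
M=z-\xi\sigma_3-V+i\alpha_+\hat n_++i\alpha_-\hat n_-, \tag{3}
$$

$$
V=\frac{\Delta}{\sqrt{2d}}\sum_{j,\pm}(c_{j\pm}+c_{j\pm}^\dagger)\sigma_j ,
$$

where $|0\rangle$ is the vacuum with pseudospin up. The boson contraction $(\Delta^2/2d)(e^{-\alpha_+t}+e^{-\alpha_-t})$ equals the correlator (1), so the two Dyson series agree by Wick's theorem.

The parity $\sigma_3(-1)^{\hat n}$ is conserved and equals $1$ on $|0\rangle$. Eliminating $|0\rangle$ in this sector gives

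$$
G=\frac1{z-\xi-\Sigma},\qquad \Sigma=\langle0|VM'^{-1}V|0\rangle, \tag{4}
$$

$$
M'=u\,\Pi_{\rm odd}+v\,\Pi_{\rm even}-V'+i\alpha_+\hat n_++i\alpha_-\hat n_- .
$$

Here $u=z+\xi$ and $v=z-\xi$. Primes denote restriction to $\hat n\ge1$, and the projectors refer to the parity of $\hat n$.

Now regard $u,v,\alpha_+,\alpha_-$ as independent complex variables, and let $\alpha=\min_\pm\mathrm{Re}\,\alpha_\pm>0$. Odd states contain at least one boson and even states at least two. Therefore

$$
\mathrm{Im}\langle f|M'|f\rangle\ge\min(\mathrm{Im}\,u+\alpha,\ \mathrm{Im}\,v+2\alpha)\,\|f\|^2. \tag{5}
$$

When the minimum is positive, $M'$ is injective. Its diagonal part has compact resolvent and $V'$ is bounded relative to $\hat n^{1/2}$, so $M'$ is invertible by the Fredholm alternative. Setting $f=M'^{-1}V|0\rangle$ in Eq. (5) shows that

$$
\Sigma\ \text{is holomorphic and}\ \mathrm{Im}\,\Sigma<0
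\quad\text{for}\quad \alpha>0,\ \ \mathrm{Im}\,u>-\alpha,\ \ \mathrm{Im}\,v>-2\alpha. \tag{6}
$$

For real $\xi$ and any $\eta\ge0$, it follows that $G$ is a holomorphic function of $\alpha_\pm$ with values in the lower half-plane. It is symmetric under $\alpha_+\leftrightarrow\alpha_-$.

We use two classical facts [13].

**(i) Harnack and Carathéodory inequalities.** Let $f(w)=\sum_kf_kw^k$ have positive real part for $|w|<1$. Then

$$
\frac{1-|w|}{1+|w|}\le\frac{\mathrm{Re}f(w)}{\mathrm{Re}f_0}\le\frac{1+|w|}{1-|w|},\qquad |f_k|\le2\,\mathrm{Re}f_0\quad(k\ge1).
$$

**(ii) Schwarz–Pick lemma.** Define the distance $\rho$ in a half-plane by $\sinh(\rho/2)=|p-q|/(2\sqrt{y_py_q})$, where $y$ is the distance to the boundary. Then $|\ln(y_p/y_q)|\le\rho$. Holomorphic maps between half-planes do not increase $\rho$. For a map from a product of two half-planes, the distance between the images is at most the larger of the two coordinate distances.

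## III. Results

### A. Exact limits

For $\omega_0=0$ the exact solution is the continued fraction [1,5,6]

$$
G_{\rm cf}(\gamma)=\cfrac{1}{z-\xi-\cfrac{s_1\Delta^2}{z+\xi+i\gamma-\cfrac{s_2\Delta^2}{z-\xi+2i\gamma-\cdots}}}\,, \tag{7}
$$

with $s_k=k$ for $d=1$ and $s_k=\lceil k/2\rceil$ for $d=2$.

For $\xi=0$ and $d=1$ it is the double series [2,3]

$$
G(z,0)=e^{-\lambda_+-\lambda_-}\sum_{n,m\ge0}\frac{\lambda_+^n\lambda_-^m}{n!\,m!}\,
\frac1{z+i\Gamma_{\rm eff}+in\alpha_++im\alpha_-}, \tag{8}
$$

where $\lambda_\pm=-\Delta^2/2\alpha_\pm^2$ and $\Gamma_{\rm eff}=\gamma\Delta^2/(\gamma^2+\omega_0^2)$.

For $\gamma=0$ every realization of the field is periodic, and Floquet theory gives (Supplement S1)

$$
G_{\rm coh}=\left\langle\frac1{z-\xi-S(a,b,\omega_0)-S(b,a,-\omega_0)}\right\rangle, \tag{9}
$$

$$
S(a,b,\omega_0)=\cfrac{a^2}{z+\xi-\omega_0-\cfrac{b^2}{z-\xi-2\omega_0-\cfrac{a^2}{z+\xi-3\omega_0-\cdots}}}\,.
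$$

The amplitudes $a,b>0$ each have density $p(a)=(4a/\Delta^2)e^{-2a^2/\Delta^2}$. They are equal for $d=1$ and independent for $d=2$.

### B. The continued fraction across the crossover

Define

$$
\tilde\gamma=\sqrt{\gamma^2+\omega_0^2},\qquad w=\frac{\tilde\gamma-\gamma}{\tilde\gamma+\gamma},
$$

and let $A_{\rm cf}$ be the spectral density of Eq. (7) with damping $\tilde\gamma$ in place of $\gamma$. For both types of fluctuations, all $\omega,\xi,\Delta$, and all $\gamma>0$, $\eta\ge0$,

$$
\boxed{\ \frac{\gamma}{\tilde\gamma}\le\frac{A}{A_{\rm cf}}\le\frac{\tilde\gamma}{\gamma}\ } \tag{10}
$$

Integration over $\xi$ gives the same bounds for the DOS. Moreover, the exact Green's function is a convergent series,

$$
G=G_{\rm cf}(\tilde\gamma)+\sum_{k\ge1}g_kw^k,\qquad |g_k|\le2\pi A_{\rm cf}. \tag{11}
$$

To prove this, fix $\tilde\gamma$ and set

$$
\alpha_\pm=\tilde\gamma\,\frac{1\pm i\zeta}{1\mp i\zeta},\qquad|\zeta|<1 .
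$$

Both rates have positive real part, so $iG$ is holomorphic in $\zeta$ with positive real part. The change $\zeta\to-\zeta$ exchanges the rates. Hence $G$ is a holomorphic function of $\zeta^2$ in the unit disc.

The center of the disc is the static model with damping $\tilde\gamma$. The physical rates $\tilde\gamma e^{\pm i\vartheta}$, with $\cos\vartheta=\gamma/\tilde\gamma$, correspond to $\zeta^2=\tan^2(\vartheta/2)=w$. Since $(1+w)/(1-w)=\tilde\gamma/\gamma$, fact (i) gives Eqs. (10) and (11).

The coefficients involve only the static resolvent $R=M^{-1}|_{\zeta=0}$. They follow by expanding

$$
M=R^{-1}-\frac{2\tilde\gamma\,(\zeta\hat l+i\zeta^2\hat n)}{1+\zeta^2}.
$$

For example, $g_1=\langle0|R\,(2i\tilde\gamma\hat n+4\tilde\gamma^2\hat lR\hat l)\,R|0\rangle$. If $A_K$ denotes the result of keeping the terms through $w^K$, Eqs. (10) and (11) give

$$
\frac{|A-A_K|}{A}\le\frac{\tilde\gamma(\tilde\gamma+\gamma)}{\gamma^2}\,w^{K+1}. \tag{12}
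$$

This rate is independent of the coupling. At $\gamma=4\omega_0$ the continued fraction alone is accurate to $3.1\%$. At $\gamma=\omega_0$ two corrections give better than $2\%$. Both values lie in the crossover region where the series of Ref. [3] was found to fail [4].

Both constants in Eq. (10) are sharp. Take $\Delta\to0$ with $\eta=0$ and $\omega\ne\xi$. Then $\Sigma\simeq(\Delta^2/2)\sum_\pm(u+i\alpha_\pm)^{-1}$, and

$$
\frac A{A_{\rm cf}}\to\frac\gamma{\tilde\gamma}\,
\frac{(u^2+\tilde\gamma^2)^2}{(u^2+\tilde\gamma^2)^2-4u^2\omega_0^2}. \tag{13}
$$

This equals $\gamma/\tilde\gamma$ at $u=0$ and $\tilde\gamma/\gamma$ at $u=\tilde\gamma$.

The damping $\tilde\gamma$ is also the best choice. With any other damping $\gamma'$, the limiting ratio is $\gamma\gamma'/\tilde\gamma^2$ at $u=0$ and $\gamma/\gamma'$ at $u\to\infty$. One of these is below $\gamma/\tilde\gamma$. The choice $\gamma'=\gamma$ of Refs. [3–5] can be wrong by the square of the factor in Eq. (10).

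### C. Self-energy and the double series

At finite $\xi$ we use the Fermi-surface solution in the following form:

$$
G_*(z,\xi)=\left[\frac1{G(z+\xi/3,\,0)}-\frac{4\xi}3\right]^{-1}. \tag{14}
$$

For commensurate fluctuations this is explicit through Eq. (8). For incommensurate ones it reduces the problem to $\xi=0$. In both cases, for all $\omega,\xi,\Delta,\omega_0$, and all $\gamma>0$, $\eta\ge0$,

$$
\boxed{\ e^{-\rho}\le\frac A{A_*}\le e^{\rho},\qquad \sinh\frac\rho2=\frac{|\xi|}{3\gamma}\ } \tag{15}
$$

By Eq. (6), $\Sigma(u,v)$ maps the product of the half-planes $\mathrm{Im}\,u>-\gamma$ and $\mathrm{Im}\,v>-2\gamma$ into the lower half-plane. Compare the physical point $(z+\xi,z-\xi)$ with the point $(z',z')$, where $z'=z+\xi/3$. The latter describes an electron with $\xi=0$, so $\Sigma(z',z')=z'-1/G(z',0)$.

The two coordinate distances obey

$$
\sinh\frac{\rho_u}2=\frac{2|\xi|/3}{2(\gamma+\eta)},\qquad
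\sinh\frac{\rho_v}2=\frac{4|\xi|/3}{2(2\gamma+\eta)} .
$$

Both are at most $\rho$. By fact (ii), the two self-energies are within distance $\rho$ of each other. The map $\Sigma\mapsto(z-\xi-\Sigma)^{-1}$ preserves the lower half-plane and sends them to $G$ and $G_*$. A second use of (ii) proves Eq. (15).

The bound is sharp. For $\omega_0=\eta=0$ and $\Delta\to0$,

$$
\frac A{A_*}\to\frac{(\omega+\xi/3)^2+\gamma^2}{(\omega+\xi)^2+\gamma^2},
$$

and the extreme values of this ratio over $\omega$ are $e^{\pm\rho}$.

For $|\xi|\le\gamma/3$, the range found empirically in Ref. [4], Eq. (15) gives $0.80<A/A_*<1.25$. This holds at every frequency, including the sidebands and tails. The guarantee applies to Eq. (14), which differs from the Bogoliubov series of Ref. [3]. Unlike that series, $A_*$ is always positive.

### D. Spectra in the coherent regime

At finite resolution $\eta>0$, Eq. (9) remains accurate for small $\gamma$. For both types of fluctuations and all parameters,

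$$
\boxed{\ |G-G_{\rm coh}|\le\frac{\gamma\Delta^2}{\eta^3}\,\pi A_{\rm coh}\ } \tag{16}
$$

Thus both $A$ and $N$ have relative error at most $\gamma\Delta^2/\eta^3$. The proof, and an example showing that the constant is sharp, are in Supplement S1. The smearing scale of Ref. [6] therefore suffices for every $\xi$ and $\omega_0$.

### E. Density of states

Let $N_{\rm coh}$ be the DOS of Eq. (9) with broadening $\eta$. We fix any $\Delta/\omega_0>0$ and let $\eta\to0$.

**Half-integer multiples.** The DOS vanishes at $\omega=\pm(n+\tfrac12)\omega_0$ for every $n=0,1,2,\dots$ Define

$$
\beta_n=\frac2{2n+1}\quad(\text{commensurate}),\qquad
\beta_n=\frac2{n+1}\quad(\text{incommensurate}).
$$

If $\beta_n<1$, then

$$
\boxed{\ N_{\rm coh}\big(\pm(n+\tfrac12)\omega_0\big)\asymp(\eta/\omega_0)^{\beta_n}\ } \tag{17}
$$

where $\asymp$ means that the ratio stays between two positive constants. In the remaining cases ($n=0$, and $n=1$ for $d=2$), $N_{\rm coh}=(\eta/\omega_0)^{1+o(1)}$.

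The reason is that no Floquet level can cross these energies, whatever the value of $\xi$. The dominant gap is of order $a^{n+1}b^n$, and $\beta_n$ is the exponent of the probability that it is small. The derivation is in Supplement S2.

**Integer multiples.** For commensurate fluctuations and every integer $n$, including $n=0$,

$$
\boxed{\ N_{\rm coh}(n\omega_0)=C_n\ln\frac{\omega_0}\eta+O(1)\ } \tag{18}
$$

$$
C_n=\frac{\omega_0^2}{2\Delta^2}\sum_{k\ge1}\frac{j_k\,J_n^2(j_k/2)}{|J_1(j_k)|}
\exp\left(-\frac{j_k^2\omega_0^2}{8\Delta^2}\right), \tag{19}
$$

where $j_k$ are the positive zeros of $J_0$. Every $C_n$ is positive, because $j_1/2$ lies below the first positive zero of every $J_n$.

Near $\xi=0$ the $n$th band is $n\omega_0+(-1)^n\xi J_0(4a/\omega_0)$. Each zero of $J_0$ is a saddle point in the plane $(\xi,a)$ and produces a van Hove logarithm. Supplement S3 shows that all other regions give a bounded contribution.

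**Finite damping.** By Eq. (16), the power laws (17) hold for the full model whenever $\eta^3\ge2\gamma\Delta^2$. The leading term of Eq. (18) holds whenever $\gamma\Delta^2/\eta^3\to0$.

The commensurate Bogoliubov series behaves differently. At $\gamma=0$ and $\eta\to0$ its DOS is

$$
\sum_{k=-\infty}^\infty e^{-\lambda}I_k(\lambda)\,\mathrm{Re}\frac{|\omega|}{\sqrt{\omega^2-k^2\omega_0^2}},\qquad\lambda=\frac{\Delta^2}{\omega_0^2}.
$$

This has no zeros, is finite at the Fermi level, and has inverse-square-root peaks. Small $\Gamma_{\rm eff}/\omega_0$ therefore cannot ensure its accuracy at fine resolution.

The numerical DOS has peaks at multiples of $\omega_0$, with minima between them [4]. For $\omega_0=0.5\Delta$, Ref. [5] reports commensurate values $N(0)=0.41,\ 0.47,\ 0.54$ as $\gamma/\Delta$ decreases through $0.02,\ 0.01,\ 0.005$. These trends agree with Eqs. (17) and (18). The comparison is only qualitative, since $\gamma\Delta^2/\eta^3$ is large in those calculations.

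## IV. Conclusion

Each exact limit of the dynamic pseudogap model extends to an analytic solution with a sharp error bound. The controlling parameters are $\omega_0/\gamma$, $|\xi|/3\gamma$ and $\gamma\Delta^2/\eta^3$. Where none of them is small, the series (11) still converges with the explicit remainder (12).

In the coherent limit the pseudogap becomes a ladder of exact zeros at half-integer multiples of $\omega_0$. The weak-coupling pseudogap of Ref. [5] is the first of these, and it survives at every coupling. For commensurate fluctuations the Fermi level carries a logarithmic peak.

We have not determined the incommensurate DOS near integer multiples of $\omega_0$, or possible logarithmic factors in the cases with exponent one. The shape of the singularities below the resolution $(\gamma\Delta^2)^{1/3}$ also remains open.

## Supplemental Material

### S1. Floquet chain and the coherent error bound

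*The chain.* At $\gamma=0$,

$$
\Delta_1+i\Delta_2=q_1e^{i\omega_0t}+q_2e^{-i\omega_0t}.
$$

The $q_j$ are circular Gaussian variables with $\langle|q_j|^2\rangle=\Delta^2/2$. They are independent for $d=2$, while $q_2=q_1^*$ for $d=1$.

Expand the upper spinor component in even harmonics $e^{im\omega_0t}$ and the lower one in odd harmonics. The coefficients evolve under a time-independent chain Hamiltonian. After the phases of its bonds are gauged away, it reads

$$
(h\phi)(m)=[m\omega_0+(-1)^m\xi]\,\phi(m)+\tau_m\phi(m+1)+\tau_{m-1}\phi(m-1). \tag{S1}
$$

Here $\tau_m=a=|q_1|$ for even $m$ and $\tau_m=b=|q_2|$ for odd $m$.

The distribution is invariant under $(q_1,q_2)\to(q_1e^{i\varphi},q_2e^{-i\varphi})$, which multiplies the $m$th harmonic by $e^{im\varphi}$. Only $m=0$ survives the average. Hence $G_{\rm coh}$ is the average of $\langle e_0,(z-h)^{-1}e_0\rangle$, where $e_0$ is the state on site $0$. Eliminating the two half-chains gives Eq. (9).

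*Boson number.* Let $M_0=z-H_0$, where $H_0=\xi\sigma_3+V+\omega_0\hat l$ is self-adjoint. Put $\psi=M_0^{-1}|0\rangle$, so that $\eta\|\psi\|^2=\pi A_{\rm coh}$.

In the representation where the Gaussian amplitudes are diagonal, the $c_{j\pm}$ act as derivatives. The $k$th derivatives of $U(t)$ with respect to the amplitudes are $O(t^k)$. Therefore $\psi$ lies in the domain of every power of $\hat n$.

Commuting $c_{j\pm}$ through the equation $M_0\psi=|0\rangle$ gives

$$
(M_0\mp\omega_0)\,c_{j\pm}\psi=\frac\Delta{\sqrt{2d}}\,\sigma_j\psi .
$$

The inverse of $M_0\mp\omega_0$ has norm at most $1/\eta$. Summing over the $2d$ modes yields

$$
\|\hat n^{1/2}\psi\|^2\le\frac{\Delta^2}{\eta^2}\|\psi\|^2=\frac{\Delta^2}{\eta^3}\,\pi A_{\rm coh}. \tag{S2}
$$

The same bound holds for $\tilde\psi=(M_0^\dagger)^{-1}|0\rangle$.

*Comparison.* Write $M=M_0+iD^2$ with $D=(\gamma\hat n)^{1/2}$. Applying the resolvent identity twice gives

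$$
G-G_{\rm coh}=-i\langle D\tilde\psi,(1-T)D\psi\rangle,\qquad T=iDM^{-1}D .
$$

For $y=M^{-1}Df$ we have

$$
\mathrm{Re}\langle f,Tf\rangle=\eta\|y\|^2+\|Dy\|^2\ge\|Tf\|^2 .
$$

Consequently $\|1-T\|\le1$, and Eq. (S2) proves Eq. (16).

*Sharpness.* For $d=1$ and $\xi=0$, damping changes $\langle U_{11}(t)\rangle$ by $\gamma\Delta^2t^3/6+O(t^4)$. At $\omega=0$ and $\eta\to\infty$, the relative change of $A$ is therefore asymptotic to $\gamma\Delta^2/\eta^3$.

### S2. Zeros at half-integer frequencies

From now on $\omega_0=1$. Positive constants $c,C$ do not depend on $\eta$, $\delta$, $\xi$ or the amplitudes. The spectrum of $h$ is discrete, and its eigenvectors are taken real and normalized.

Let $\nu(I)$ be the weight of site $0$ in the energy interval $I$, integrated over $\xi$ and averaged over the amplitudes. Then $N_{\rm coh}$ is the convolution of $\nu$ with $L_\eta(x)=\eta/[\pi(x^2+\eta^2)]$. The map $\phi(m)\mapsto(-1)^m\phi(-m)$ sends $h(\xi,a,b)$ to $-h(-\xi,b,a)$, so $N_{\rm coh}$ is even.

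*Two general estimates.* Since $\|(h-\xi)e_0\|^2=a^2+b^2$, Chebyshev's inequality gives

$$
\nu([E-1,E+1])\le2+4\big\langle\sqrt{a^2+b^2}\big\rangle
$$

for every $E$. Levels at distance at least $1/2$ from $E$ thus contribute $O(\eta)$ to $N_{\rm coh}(E)$.

Next consider an eigenvalue of modulus at most $B=|n|+1$, and suppose $|\xi|\ge4\max(B,a+b)$. For $|m|\le|\xi|/4$, the diagonal element of $h$ differs from the eigenvalue by at least $|\xi|/2$. Hence $|\phi(m)|\le\frac12\max_\pm|\phi(m\pm1)|$, and iteration gives $|\phi(0)|\le2^{-|\xi|/4}$. For all parameters it follows that

$$
\phi(0)^2\le C\,2^{2(a+b)-|\xi|/2}. \tag{S3}
$$

*Reflection.* Fix $E=n+\frac12$ and define

$$
(\Theta\phi)(m)=(-1)^m\phi(2n+1-m).
$$

This map is orthogonal, obeys $\Theta^2=-1$, and anticommutes with $h-E$. If $\phi$ has eigenvalue $E+\lambda$, then $\Theta\phi$ is orthogonal to it and has eigenvalue $E-\lambda$.

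Multiply each eigenvalue equation by the other vector, subtract, and sum over $m>n$. The result is

$$
2\lambda\sum_{m>n}\phi(m)\,(\Theta\phi)(m)=(-1)^{n+1}\tau_n\,[\phi(n)^2+\phi(n+1)^2].
$$

The sum is bounded by the product of the norms of the two halves of $\phi$, which is at most $1/2$. Therefore

$$
\tau_n\,[\phi(n)^2+\phi(n+1)^2]\le|\lambda|. \tag{S4}
$$

An eigenvector cannot vanish on two adjacent sites, so no half-integer is an eigenvalue when $a,b>0$.

For $\xi=0$ and $a=b$, the eigenvalues are the integers $k$, with eigenvectors $J_{k-m}(2a)$. By continuity, each interval $(k-\frac12,k+\frac12)$ always contains exactly one eigenvalue. The reflections then fix the form of the spectrum:

$$
E_k=k+(-1)^k\varepsilon,\qquad|\varepsilon|<\tfrac12. \tag{S5}
$$

*Weight of the nearest levels.* Let $n\ge0$, and let $E\pm\lambda$ be the two levels nearest to $E$. Write $x=(\xi,a,b)$, or $x=(\xi,a)$ when $d=1$, and put $|x|=|\xi|+a+b$.

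Use the eigenvalue equation to step from the sites $(n,n+1)$ down to site $0$. Each step costs a factor at most $C(1+|x|)/\tau_m$, for $m=n-1,\dots,0$. With Eq. (S4) this gives

$$
\phi(0)^2\le C(1+|x|)^{2n}\,\frac{|\lambda|}g,\qquad
g=\tau_n\prod_{m=0}^{n-1}\tau_m^2=a^{n+1}b^n. \tag{S6}
$$

*Averaging over the overall scale.* For fixed $x$ and $\delta\le1/2$, we claim that

$$
\mathrm{meas}\{s\in[1,2]:|\lambda(sx)|\le\delta\}\le64\,\delta\,(1+|x|). \tag{S7}
$$

This is an estimate of Wegner type [14].

Some normalized real combination $\chi$ of $\phi$ and $\Theta\phi$ vanishes at site $n$, and it satisfies $\|(h-E)\chi\|=|\lambda|$. If $|\lambda|\le\delta$, one of the two half-chains obtained by deleting site $n$ therefore has an eigenvalue within $\delta$ of $E$.

On either half-chain, $\pm(h-E)=\kappa+sY$, where $\kappa=|m-E|\ge1/2$ and $\|Y\|\le|x|$. So $\kappa/s+Y$ has an eigenvalue in $[-\delta,\delta]$.

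By the min–max principle, each ordered eigenvalue of $\kappa/s+Y$ decreases with $s$ at a rate of at least $1/8$. It stays in $[-\delta,\delta]$ for an $s$-interval of length at most $16\delta$. The $j$th eigenvalue is at least $(j-\frac12)/2-|x|$, so at most $2|x|+2$ of them can enter this window. Adding the two half-chains proves Eq. (S7).

*Upper bound.* Let $Q(x)$ be the amplitude density multiplied by

$$
\min\{2^{2(a+b)-|\xi|/2},\ (1+|x|)^{2n}\delta/g\}.
$$

By Eqs. (S3) and (S6), $\nu([E-\delta,E+\delta])$ is at most $C\int Q\,dx$ over the set $|\lambda(x)|\le\delta$. Substitute $x\to sx$, average over $s\in[1,2]$, and apply Eq. (S7):

$$
\begin{aligned}
\nu([E-\delta,E+\delta])&\le C\delta\int dx\,(1+|x|)\sup_{1\le s\le2}Q(sx)\\
&\le C\delta\int d\xi\,(1+|\xi|)^{2n+1}\big\langle\min\{2^{-|\xi|/2},\delta/g\}\big\rangle' .
\end{aligned}
$$

The prime denotes averaging with $\Delta$ doubled. This absorbs the polynomial and exponential factors in $a+b$.

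For either width of the amplitude distribution,

$$
\mathrm{Prob}(g\le y)\le Cy^{\beta_n}.
$$

For $d=1$ this is immediate from $g=a^{2n+1}$. For $d=2$, integrate first over $a$ and use $\langle b^{-2n/(n+1)}\rangle<\infty$.

Take any $0<\beta\le\beta_n$ with $\beta<1$. Then

$$
\langle\min\{r,\delta/g\}\rangle'=\int_0^rdy\,\mathrm{Prob}'(g\le\delta/y)\le C\delta^\beta r^{1-\beta}.
$$

The $\xi$ integral converges, so $\nu([E-\delta,E+\delta])\le C\delta^{1+\beta}$. Convolution with $L_\eta$ gives $N_{\rm coh}(E)\le C\eta^\beta$.

*Lower bound.* The bound $N_{\rm coh}(E)\ge c\eta$ holds simply because $\nu\ne0$. For $n\ge1$, restrict the chain to the sites $-2n-1\le m\le2n$. At $a=b=0$ and $\xi=E$, site $0$ has energy $E$, and all other sites differ from it by at least $2$.

For $a$, $b$ and $|\xi-E|$ below a small fixed constant, nondegenerate perturbation theory gives an eigenvalue $E'=\xi+O(a^2+b^2)$ with $|\partial_\xi E'|\le1$. Its eigenvector $\chi$ has $\chi(0)^2\ge1/2$. Also, $|\chi(m)|$ is at most $C$ times the product of the bonds between $0$ and $m$.

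Extend $\chi$ by zero. The residuals at the two ends are $O(a^{n+1}b^n)$ and $O(a^{n+1}b^{n+1})$, so $\|(h-E')\chi\|\le Cg$.

If $g\le\eta$, then $\|(h-E+i\eta)\chi\|\le C\eta$ on a $\xi$-interval of length at least $\eta$. The identity

$$
\chi(0)=\langle(h-E+i\eta)\chi,\ (h-E-i\eta)^{-1}e_0\rangle
$$

then shows that the spectral density $(\eta/\pi)\|(h-E-i\eta)^{-1}e_0\|^2$ is at least $c/\eta$ on that interval. Such amplitudes have probability at least $c\eta^{\beta_n}$. Hence $N_{\rm coh}(E)\ge c\eta^{\beta_n}$, which completes the proof of Eq. (17) and of the cases with exponent one.

### S3. Logarithmic peaks at integer frequencies

Now $a=b$. Let $W$ be the weight on site $0$ of the level $E_n$. By Eq. (S5) and the first general estimate of S2,

$$
N_{\rm coh}(n)=\int_0^\infty da\,p(a)\int d\xi\,W\,L_\eta(\varepsilon)+O(\eta). \tag{S8}
$$

*Small $\varepsilon$ is rare away from $\xi=0$.* We first show that, for $0<\xi_*\le1$ and $\Xi\ge\xi_*$,

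$$
\mathrm{meas}\{\xi:\ \xi_*\le|\xi|\le\Xi,\ |\varepsilon|\le\delta\}\le\frac{12\,\delta\,\ell^{7/2}}{\xi_*^2},\qquad\ell=1+\Xi+4a. \tag{S9}
$$

The argument uses a three-term recurrence of the kind familiar from Ince's equation [15].

Write $h=h_0+\xi P$ with $P=(-1)^m$, and let $X$ be nearest-neighbor hopping of unit strength. Then $Ph_0P=h_0-2aX$. The eigenvectors $J_{k-m}(2a)$ of $h_0$ are translates of one another, so $X$ has the same form in this basis. Subscripts $k$ below denote components in it.

Let $h\phi=\varepsilon\phi$, and put $\chi=(h_0-\varepsilon)\phi=-\xi P\phi$. Then

$$
\chi_k=(k-\varepsilon)\phi_k,\qquad\|\chi\|=|\xi|,\qquad(h_0-2aX-\varepsilon)\chi=\xi^2\phi .
$$

The last equation gives $\|h_0\chi\|\le|\xi|\ell$. Multiplying its $k$th component by $k$ gives

$$
(k^2-\xi^2)\chi_k-2ak(\chi_{k-1}+\chi_{k+1})=\varepsilon\,(k\chi_k+\xi^2\phi_k). \tag{S10}
$$

Set $y_k=\chi_k/\sqrt{|k|}$ for $k\ne0$, and divide Eq. (S10) by $\sqrt{|k|}$. For $k\ge1$ its left side becomes $(\mathcal J-\xi^2)y$, apart from a term $-2a\chi_0$ at $k=1$. Here $\mathcal J$ is the self-adjoint Jacobi matrix

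$$
\mathcal J_{kk}=k^2,\qquad\mathcal J_{k,k+1}=-2a\sqrt{k(k+1)},\qquad k\ge1 .
$$

For $k\le-1$ the same matrix appears with the opposite sign of hopping, which has the same spectrum.

Since $\chi_0=-\varepsilon\phi_0$, the total residual has norm at most

$$
|\varepsilon|\,(|\xi|\ell+\xi^2+2\sqrt2\,a)\le3|\varepsilon|\ell^2 .
$$

If $|\varepsilon|\le|\xi|/2$, then $\sum_{k\ne0}\chi_k^2\ge3\xi^2/4$. Hölder's inequality gives

$$
\|y\|^2\ge\frac{\big(\sum_{k\ne0}\chi_k^2\big)^{3/2}}{\|h_0\chi\|}\ge\frac{\xi^2}{4\ell}.
$$

Thus, on the set in Eq. (S9), $\xi^2$ lies within $r=6\delta\ell^{5/2}/\xi_*$ of an eigenvalue of $\mathcal J$. We may assume $r\le1$, since otherwise Eq. (S9) is trivial. This assumption also ensures $|\varepsilon|\le|\xi|/2$.

As a quadratic form, $\mathcal J\ge k^2-4ak$. It therefore has at most $\ell$ eigenvalues not exceeding $(\Xi+1)^2$. The admissible values of $\xi^2$ have measure at most $2r\ell$, and converting to $\xi$ proves Eq. (S9).

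The function $L_\eta$ is an average of normalized box functions centered at zero. Hence

$$
\int_{\xi_*\le|\xi|\le\Xi}d\xi\,L_\eta(\varepsilon)\le\frac{6\,\ell^{7/2}}{\xi_*^2}
\qquad\text{for every }\eta>0. \tag{S11}
$$

*The neighborhood of $\xi=0$.* The levels of $h_0$ have unit spacing for every $a$, and $P$ and $X$ are bounded. Analytic perturbation theory therefore shows that $F=\varepsilon/\xi$ and $W$ have derivatives of each order bounded uniformly for $|\xi|\le1/16$ and $a>0$. At $\xi=0$,

$$
W=J_n^2(2a),\qquad F=\sum_m(-1)^mJ_m^2(2a)=J_0(4a).
$$

Divide the amplitude axis at the zeros of $J_1(4a)$. The $k$th interval $I_k$ contains one zero $a_k=j_k/4$ of $J_0(4a)$. Write $O(\mu_k)$ for any quantity bounded by $Ck^Ce^{-ck^2}$. On $I_k$, both $p$ and $p'$ are of this size.

The standard Bessel asymptotics give $|\partial_aJ_0(4a)|\ge ck^{-1/2}$ for $|a-a_k|\le c$, and $|J_0(4a)|\ge ck^{-1/2}$ on the rest of $I_k$. For $|\xi|\le\xi_k=c_1/k$, with $c_1$ small, the same bounds hold for $F$ with smaller constants. So $F$ has exactly one zero in $I_k$, located at $a_k+O(k^{1/2}|\xi|)$.

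Use $L_\eta(\xi F)=L_{\eta/|\xi|}(F)/|\xi|$, and change the integration variable from $a$ to $F$ near this zero. The function $pW/|\partial_aF|$ has Lipschitz constant $O(\mu_k)$. For $\eta\le|\xi|\le\xi_k$ we obtain

$$
\int_{I_k}da\,p\,W L_\eta(\varepsilon)=\frac1{|\xi|}\Big[C_{nk}+O(\mu_k)\big(|\xi|+\sqrt{\eta/|\xi|}\big)\Big], \tag{S12}
$$

$$
C_{nk}=\frac{p(a_k)\,J_n^2(2a_k)}{4|J_1(4a_k)|}.
$$

The square root bounds the error from the Lorentzian width and tails.

The range $|\xi|\le\eta$ contributes $O(\mu_k)$, because $L_\eta\le1/(\pi\eta)$. Integrating Eq. (S12) shows that the whole range $|\xi|\le\xi_k$ gives

$$
2C_{nk}\ln(1/\eta)+O(\mu_k).
$$

This remains true when $\eta>\xi_k$, because $C_{nk}\ln(1/\xi_k)=O(\mu_k)$.

*Summation.* Split the range $|\xi|\ge\xi_k$ into unit shells, and apply Eqs. (S3) and (S11) with $\xi_*=\xi_k$. The sum over shells is at most $Ck^C2^{4a}$. Its integral against $p$ over $I_k$ is again $O(\mu_k)$.

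The errors are summable over $k$, so

$$
N_{\rm coh}(n)=2\sum_kC_{nk}\,\ln\frac1\eta+O(1).
$$

Substituting $a_k=j_k/4$ and restoring $\omega_0$ gives Eqs. (18) and (19).
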